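\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\J}{\mathcal{J}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\title{A short proof of the Adamczak--Wolff concentration inequality for non-Lipschitz functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the inequality of Adamczak and Wolff, which controls the moments and tails of a $\mathcal{C}^D$ function of a random vector by tensor-product norms of its derivatives, assuming only that the vector satisfies Sobolev type inequalities.

The one deep ingredient of the original argument is Lata{\l}a's upper bound for moments of Gaussian chaoses. We obtain this bound by integrating by parts once in each Gaussian factor. The chain rule then produces the sum over partitions, and H\"older's inequality estimates each term. Neither suprema of stochastic processes nor entropy appear, and all constants are explicit.
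\end{abstract}

\section{Introduction}

A Lipschitz function of a standard Gaussian vector has sub-Gaussian tails, with constants that do not depend on the dimension. This fact and its analogues for other measures form the core of the theory of concentration of measure (see \cite{Ledoux}). They do not apply directly to polynomials of degree two or more, whose tails pass through several regimes. For quadratic forms there are two regimes, governed by the Hilbert--Schmidt norm and the operator norm of the matrix, in an inequality going back to Hanson and Wright \cite{HW}. Lata{\l}a \cite{Latala} identified all the regimes for Gaussian multilinear forms of any order. Adamczak and Wolff \cite{AW} carried his upper bound over to general smooth functions and to a large class of measures, which need not be products.

The passage from multilinear forms to smooth functions takes only a few lines, so the difficulty of the Adamczak--Wolff theorem lies in Lata{\l}a's estimate. Its original proof is an induction on the order of the form, in which the expected injective norm of a Gaussian tensor is bounded by an intricate chaining argument. Lehec \cite{Lehec} simplified this step by means of generic chaining. Aden-Ali \cite{AdenAli} replaced chaining by the PAC-Bayesian lemma, applied to shifts of the Gaussian measure. His proof and its variant by Wang \cite[Section 6]{Wang} are the simplest earlier ones known to us.

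Other recent work extends the scope of Lata{\l}a's theorem. Meller \cite{Meller} used Gaussian shifts to treat symmetric variables with regular growth of moments. Zhao obtained the Banach space valued version, first by an induction resting on a comparison inequality of Bednorz, Martynek and Meller \cite{Zhao1}, and then by a reduction to the scalar theorem \cite{Zhao2}. A direct computation of moments was undertaken earlier by Major \cite{Major}, who used the diagram formula and obtained a bound weaker than Lata{\l}a's.

In this note we show that a direct computation does give the full bound, and with it the Adamczak--Wolff theorem. The statements require some notation. Let $[n]=\{1,\ldots,n\}$ and let $P_d$ be the set of partitions of $[d]$ into nonempty blocks. For $\ii\in[n]^d$ and $J\subseteq[d]$ put $\ii_J=(i_j)_{j\in J}$. The Euclidean norm of a vector or of a multi-indexed matrix is denoted by $|\cdot|$. Every $\J\in P_d$ defines a norm on $d$-indexed real matrices $A=(a_\ii)_{\ii\in[n]^d}$,
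\begin{equation}\label{eq:norm}
\|A\|_\J=\sup\Big\{\sum_{\ii\in[n]^d}a_\ii\prod_{J\in\J}x^{(J)}_{\ii_J}\colon\ x^{(J)}\in\R^{[n]^J},\ |x^{(J)}|\le1\ \text{ for } J\in\J\Big\}.
\end{equation}
For $d=2$ these are the Hilbert--Schmidt norm and the operator norm. Let $G_j=(g_{j,i})_{i\le n}$, $j\ge1$, be independent standard Gaussian vectors in $\R^n$. The decoupled Gaussian chaos with coefficients $A$ is
\begin{equation}\label{eq:Z}
Z=\langle A,G_1\otimes\cdots\otimes G_d\rangle=\sum_{\ii\in[n]^d}a_\ii\,g_{1,i_1}\cdots g_{d,i_d}.
\end{equation}
We will prove Lata{\l}a's upper bound in the following explicit form.

\begin{theorem}\label{thm:chaos}
For every $d$-indexed matrix $A$ and every $p\ge2$, the chaos \eqref{eq:Z} satisfies
\[
\|Z\|_p\le\sum_{\J\in P_d}(2\sqrt p)^{\#\J}\|A\|_\J .
\]
\end{theorem}

Now let $X$ be a random vector in $\R^n$ such that, for some $L>0$,
\begin{equation}\label{eq:sobolev}
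\|h(X)-\E h(X)\|_p\le L\sqrt p\,\big\||\nabla h(X)|\big\|_p
\end{equation}
for all $p\ge2$ and all $h$ in $\mathcal{C}_c^\infty(\R^n)$, the space of infinitely differentiable functions with compact support. By a result of Aida and Stroock \cite{AS}, every vector satisfying a logarithmic Sobolev inequality has this property. The following is the main theorem of \cite{AW} (Theorem 1.2 there).

\begin{theorem}\label{thm:main}
Let $X$ satisfy \eqref{eq:sobolev} and let $f\colon\R^n\to\R$ be of class $\mathcal{C}^D$. If $p\ge2$ and $\D^Df(X)\in L^p$, then
\[
\|f(X)-\E f(X)\|_p\le4^D\Big(L^D\sum_{\J\in P_D}p^{\frac{\#\J}2}\Big\|\|\D^Df(X)\|_\J\Big\|_p+\sum_{d=1}^{D-1}L^d\sum_{\J\in P_d}p^{\frac{\#\J}2}\|\E\D^df(X)\|_\J\Big).
\]
If $\D^Df$ is bounded on $\R^n$, then for every $t>0$,
\[
\p(|f(X)-\E f(X)|\ge t)\le2\exp\Big(-\frac{\eta_f(t)}{C_D}\Big),
\]
where $C_D$ depends only on $D$ and
\[
\eta_f(t)=\min\bigg(\min_{\J\in P_D}\Big(\frac t{L^D\sup_x\|\D^Df(x)\|_\J}\Big)^{\frac2{\#\J}},\ \min_{1\le d\le D-1}\min_{\J\in P_d}\Big(\frac t{L^d\|\E\D^df(X)\|_\J}\Big)^{\frac2{\#\J}}\bigg).
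\]
\end{theorem}

We add some comments on the proof and on its relation to earlier ones.

\paragraph{1.} The new step is the proof of Theorem \ref{thm:chaos}. For an even integer $q$ we write $\E Z^q=\E(Z\cdot Z^{q-1})$ and integrate by parts in all $d$ Gaussian vectors of the first factor. The mixed derivative of $Z^{q-1}$ is a sum over $\J\in P_d$, in which each block contributes a numerical factor at most $q$ and one partial derivative of $Z$. In $L^q$, the Euclidean norm of such a derivative, \emph{whatever its order}, is at most a constant times $\|Z\|_q/\sqrt q$. Each block therefore costs a factor of order $q/\sqrt q=\sqrt q$, as the theorem asserts.

\paragraph{2.} The proofs in \cite{Latala,Lehec,AdenAli,Wang} condition on some of the Gaussian vectors and must then estimate the norms $\|\cdot\|_\J$ of random matrices. In \cite{AdenAli} this takes the Donsker--Varadhan formula, a second moment expansion for shifted chaoses, a comparison of the resulting parameters with the norms \eqref{eq:norm}, and Gaussian concentration for suprema, followed by an induction on $d$. Our proof of Theorem \ref{thm:chaos} applies $\|\cdot\|_\J$ only to the deterministic matrix $A$, so none of these steps is needed.

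\paragraph{3.} Gaussian integration by parts is a standard way of computing moments; see for instance \cite{NP}, where it is iterated to express cumulants. We are not aware of an earlier derivation of Lata{\l}a's bound by this method. Lemma \ref{le:gradient} below is an elementary estimate of the kind that underlies the easy lower bound in \cite{Latala}.

\paragraph{4.} The deduction of Theorem \ref{thm:main} from Theorem \ref{thm:chaos} is due to Adamczak and Wolff, and uses a linearisation in the spirit of Maurey and Pisier \cite{Pisier}. We claim no novelty for it, but we give it in full, so that no result of the papers cited above is assumed. It also covers Sobolev constants of the form $Lp^\gamma$, as in \cite[Theorem 3.3]{AW}.

\bigskip
Section \ref{sec:notation} fixes the remaining notation. Theorem \ref{thm:chaos} is proved in Section \ref{sec:chaos}, and Theorem \ref{thm:main}, in its more general form, in Section \ref{sec:general}. A routine approximation argument is left to the Appendix.

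\section{Notation}\label{sec:notation}

\paragraph{Multi-indexed matrices}
We write $\langle A,B\rangle=\sum_\ii a_\ii b_\ii$, and $\D^df(x)$ stands for the $d$-indexed matrix of partial derivatives of $f$ of order $d$. A random matrix is in $L^p$ if all its entries are. By \eqref{eq:norm} and homogeneity, for arbitrary $x^{(J)}\in\R^{[n]^J}$,
\begin{equation}\label{eq:homog}
\Big|\sum_{\ii\in[n]^d}a_\ii\prod_{J\in\J}x^{(J)}_{\ii_J}\Big|\le\|A\|_\J\prod_{J\in\J}|x^{(J)}|.
\end{equation}

\paragraph{Gaussian variables}
The vectors $G_j$ are taken independent of $X$. By $\E_J$ we mean integration with respect to $(G_j)_{j\in J}$ only, and $\partial_{j,i}$ is the derivative with respect to $g_{j,i}$. The $L^p$ norm of an $\mathcal{N}(0,1)$ variable is denoted by $\sigma_p$. We will use the standard bound
\begin{equation}\label{eq:sigma}
\sigma_p\ge\sqrt{p/e},\qquad p\ge2.
\end{equation}
It follows from Stirling's inequality $\Gamma(x)\ge\sqrt{2\pi}\,x^{x-1/2}e^{-x}$ and from $(1+1/p)^p\ge2$, which give $\sigma_p^p=2^{p/2}\Gamma(\frac{p+1}2)/\sqrt\pi\ge\sqrt{2/e}\,(\frac{p+1}e)^{p/2}\ge(p/e)^{p/2}$.

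\paragraph{Constants}
The symbol $C_D$ is reserved for constants depending on $D$ alone. In tail estimates we read $t/0$ as $+\infty$.

\section{Estimates of moments for Gaussian chaoses}\label{sec:chaos}

Let $Z$ be given by \eqref{eq:Z}. For a nonempty set $J\subseteq[d]$, let $\nabla_JZ\in\R^{[n]^J}$ be the matrix obtained by differentiating $Z$ once in each of the vectors $G_j$, $j\in J$:
\[
(\nabla_JZ)_{\ii_J}=\Big(\prod_{j\in J}\partial_{j,i_j}\Big)Z=\sum_{\ii_{[d]\setminus J}}a_\ii\prod_{j\in[d]\setminus J}g_{j,i_j}.
\]
This matrix does not depend on $(G_j)_{j\in J}$, and
\begin{equation}\label{eq:expand}
Z=\sum_{\ii_J}(\nabla_JZ)_{\ii_J}\prod_{j\in J}g_{j,i_j}.
\end{equation}

\begin{lemma}\label{le:gradient}
For every nonempty $J\subseteq[d]$ and every $p\ge2$,
\[
\big\||\nabla_JZ|\big\|_p\le\sigma_p^{-1}\|Z\|_p.
\]
\end{lemma}

\begin{proof}
Pick $j\in J$ and put $V=|\nabla_{\{j\}}Z|$. Conditionally on all the vectors except $G_j$, the variable $Z$ is $\mathcal{N}(0,V^2)$. Hence $\E_{\{j\}}Z^2=V^2$ and $\|Z\|_p=\sigma_p\|V\|_p$. The Gaussian monomials in \eqref{eq:expand} are orthonormal, so
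\[
|\nabla_JZ|^2=\E_JZ^2=\E_JV^2.
\]
Since $p/2\ge1$, Jensen's inequality gives $\E|\nabla_JZ|^p\le\E V^p=\sigma_p^{-p}\,\E|Z|^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chaos}]
Let $q$ be the even integer with $p\le q<p+2$ and let $\varphi(z)=z^{q-1}$. We may assume that $A\ne0$ and, by scaling, that $\|Z\|_q=1$.

For a polynomial $F$ in the Gaussian variables we have $\E g_{j,i}F=\E\partial_{j,i}F$. Using this for each of the $d$ distinct variables $g_{1,i_1},\ldots,g_{d,i_d}$ we get
\begin{equation}\label{eq:ibp}
1=\E Z\varphi(Z)=\sum_\ii a_\ii\,\E\,g_{1,i_1}\cdots g_{d,i_d}\,\varphi(Z)=\E\sum_\ii a_\ii\,\partial_{1,i_1}\cdots\partial_{d,i_d}\big[\varphi(Z)\big].
\end{equation}
By the chain rule (Fa\`a di Bruno's formula),
\begin{equation}\label{eq:chain}
\partial_{1,i_1}\cdots\partial_{d,i_d}\big[\varphi(Z)\big]=\sum_{\J\in P_d}\varphi^{(\#\J)}(Z)\prod_{J\in\J}(\nabla_JZ)_{\ii_J}.
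\end{equation}
Indeed, each successive derivative $\partial_{j,i_j}$ either falls on the factor $\varphi^{(k)}(Z)$ and opens a new block $\{j\}$, or falls on one of the other factors and adds $j$ to its block. Every partition arises in this way exactly once.

We insert \eqref{eq:chain} into \eqref{eq:ibp} and apply \eqref{eq:homog} pointwise, with $x^{(J)}=\nabla_JZ$. This yields
\begin{equation}\label{eq:key}
1\le\sum_{\J\in P_d}\|A\|_\J\ \E\Big(|\varphi^{(\#\J)}(Z)|\prod_{J\in\J}|\nabla_JZ|\Big).
\end{equation}
Fix $\J$ and let $k=\#\J$. If $k\ge q$, then $\varphi^{(k)}=0$. Otherwise $|\varphi^{(k)}(Z)|\le(q-1)^k|Z|^{q-1-k}$. We use H\"older's inequality for $q$ functions in $L^q$, namely $q-1-k$ copies of $|Z|$, the $k$ functions $|\nabla_JZ|$ and the constant $1$. Together with Lemma \ref{le:gradient}, it bounds the expectation in \eqref{eq:key} by
\[
(q-1)^k\,\|Z\|_q^{q-1-k}\prod_{J\in\J}\big\||\nabla_JZ|\big\|_q\le\Big(\frac{q-1}{\sigma_q}\Big)^k.
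\]
Finally, \eqref{eq:sigma} gives $(q-1)^2/\sigma_q^2\le e(q-2+1/q)\le e(p+1/2)\le4p$. Therefore
\[
\|Z\|_p\le\|Z\|_q=1\le\sum_{\J\in P_d}(2\sqrt p)^{\#\J}\|A\|_\J.\qedhere
\]
\end{proof}

\paragraph{Remark}
Although we do not need it, Lata{\l}a's matching lower bound also follows from Lemma \ref{le:gradient}. Take $\J\in P_d$ and unit vectors $x^{(J)}$, $J\in\J$. For any one block $J$, the lemma and the Cauchy--Schwarz inequality give $\|Z\|_p\ge\sigma_p\|\langle\nabla_JZ,x^{(J)}\rangle\|_p$, and $\langle\nabla_JZ,x^{(J)}\rangle$ is a decoupled chaos in the remaining vectors. Removing the blocks one after another and taking the supremum over the $x^{(J)}$, we obtain $\|Z\|_p\ge(p/e)^{\#\J/2}\|A\|_\J$.

\section{Concentration for non-Lipschitz functions}\label{sec:general}

Fix $p\ge2$ and suppose that, for some $M>0$ and all $h\in\mathcal{C}_c^\infty(\R^n)$,
\begin{equation}\label{eq:M}
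\|h(X)-\E h(X)\|_p\le M\big\||\nabla h(X)|\big\|_p.
\end{equation}
Questions of integrability are settled by the next lemma, which is proved in the Appendix by mollification and truncation.

\begin{lemma}\label{le:approx}
Under this assumption, if $h$ is of class $\mathcal{C}^1$ and $\nabla h(X)\in L^p$, then $h(X)\in L^p$ and \eqref{eq:M} holds for $h$.
\end{lemma}

The reduction to Gaussian chaoses is the following form of \cite[Proposition 3.2]{AW}.

\begin{prop}\label{prop:iteration}
Assume \eqref{eq:M} and let $\lambda=M/\sigma_p$. If $f$ is of class $\mathcal{C}^D$ and $\D^Df(X)\in L^p$, then $f(X)$ and all $\D^df(X)$, $d\le D$, are in $L^p$, and
\[
\|f(X)-\E f(X)\|_p\le\lambda^DT_D+\sum_{d=1}^{D-1}\lambda^dU_d,
\]
where
\[
T_d=\big\|\langle\D^df(X),G_1\otimes\cdots\otimes G_d\rangle\big\|_p,\qquad
U_d=\big\|\langle\E\D^df(X),G_1\otimes\cdots\otimes G_d\rangle\big\|_p.
\]
\end{prop}

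\begin{proof}
Integrability follows from Lemma \ref{le:approx}, applied in turn to the partial derivatives of $f$ of orders $D-1,\ldots,0$. Since $\|\langle x,G_j\rangle\|_p=\sigma_p|x|$ for $x\in\R^n$, inequality \eqref{eq:M} can be rewritten, for any $j$, as
\begin{equation}\label{eq:linear}
\|h(X)-\E h(X)\|_p\le\lambda\big\|\langle\nabla h(X),G_j\rangle\big\|_p.
\end{equation}
For $h=f$ and $j=1$ this says that $\|f(X)-\E f(X)\|_p\le\lambda T_1$.

For $1\le d<D$, fix $G_1,\ldots,G_d$ and use \eqref{eq:linear} with $j=d+1$ and the $\mathcal{C}^1$ function $h(x)=\langle\D^df(x),G_1\otimes\cdots\otimes G_d\rangle$. Here
\[
\langle\nabla h(x),G_{d+1}\rangle=\langle\D^{d+1}f(x),G_1\otimes\cdots\otimes G_{d+1}\rangle.
\]
Taking the $L^p$ norm in $G_1,\ldots,G_d$ and using the triangle inequality, we get $T_d\le U_d+\lambda T_{d+1}$. Applying this for $d=1,\ldots,D-1$ completes the proof.
\end{proof}

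Theorem \ref{thm:main} is the case $\gamma=1/2$ of the next statement, which is \cite[Theorem 3.3]{AW} with explicit constants.

\begin{theorem}\label{thm:general}
Let $L>0$ and $\gamma\ge1/2$, and suppose that \eqref{eq:M} holds with $M=Lp^\gamma$ for every $p\ge2$. For $\J\in P_d$ put $\kappa(\J)=(\gamma-1/2)d+\#\J/2$. If $f$ is of class $\mathcal{C}^D$, $p\ge2$ and $\D^Df(X)\in L^p$, then
\begin{equation}\label{eq:moments}
\begin{split}
\|f(X)-\E f(X)\|_p\le{}&(4L)^D\sum_{\J\in P_D}p^{\kappa(\J)}\Big\|\|\D^Df(X)\|_\J\Big\|_p\\
&+\sum_{d=1}^{D-1}(4L)^d\sum_{\J\in P_d}p^{\kappa(\J)}\|\E\D^df(X)\|_\J.
\end{split}
\end{equation}
Suppose in addition that $\D^Df$ is bounded. Put $b_\J=\sup_x\|\D^Df(x)\|_\J$ for $\J\in P_D$, and $b_\J=\|\E\D^df(X)\|_\J$ for $\J\in P_d$ with $d<D$. Then for every $t>0$,
\[
\p(|f(X)-\E f(X)|\ge t)\le2\exp\Big(-\frac{\eta_f(t)}{C_D}\Big),\qquad
\eta_f(t)=\min_{1\le d\le D}\min_{\J\in P_d}\Big(\frac t{L^db_\J}\Big)^{1/\kappa(\J)}.
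\]
One can take $C_D=3(eN)^2$, where $N=\sum_{d=1}^D4^d\,\#P_d$.
\end{theorem}

\begin{proof}
We use Proposition \ref{prop:iteration}, in which $\lambda\le2Lp^{\gamma-1/2}$ by \eqref{eq:sigma}. Theorem \ref{thm:chaos} gives
\[
U_d\le2^d\sum_{\J\in P_d}p^{\#\J/2}\|\E\D^df(X)\|_\J,\qquad
T_D\le2^D\sum_{\J\in P_D}p^{\#\J/2}\Big\|\|\D^Df(X)\|_\J\Big\|_p.
\]
For the second bound the theorem is applied conditionally on $X$ and is followed by the triangle inequality in $L^p$. This proves \eqref{eq:moments}.

We turn to the tail estimate. If all $b_\J$ vanish, then $f(X)$ is almost surely constant by \eqref{eq:moments}. Otherwise $\eta_f(t)<\infty$ and we set $p=\eta_f(t)/(eN)^2$, so that the asserted bound is $2e^{-p/3}$. For $p<2$ this number exceeds $1$, so assume that $p\ge2$. Since $\kappa(\J)\ge1/2$, the definition of $\eta_f(t)$ gives, for $d\le D$ and $\J\in P_d$,
\[
L^db_\J\,p^{\kappa(\J)}\le t\,(eN)^{-2\kappa(\J)}\le\frac t{eN}.
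\]
Hence $\|f(X)-\E f(X)\|_p\le t/e$ by \eqref{eq:moments}, and Markov's inequality yields
\[
\p(|f(X)-\E f(X)|\ge t)\le e^{-p}\le2e^{-p/3}.\qedhere
\]
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{le:approx}}

If $h\in\mathcal{C}^1$ has compact support, its mollifications converge to $h$ uniformly together with their gradients, so \eqref{eq:M} holds for $h$.

Next let $h\in\mathcal{C}^1$ be bounded. Take $\chi\in\mathcal{C}_c^\infty(\R^n)$ with $0\le\chi\le1$ and $\chi(0)=1$. As $R\to\infty$, the functions $h(x)\chi(x/R)$ converge to $h$ pointwise and boundedly, and their gradients have length at most $|\nabla h(x)|+R^{-1}\sup|h|\sup|\nabla\chi|$. Thus \eqref{eq:M} passes to the limit.

In the general case put $B=M\||\nabla h(X)|\|_p<\infty$ and $h_R=R\tanh(h/R)$. These are bounded $\mathcal{C}^1$ functions with $|h_R|\le|h|$ and $|\nabla h_R|\le|\nabla h|$, and $h_R\to h$ pointwise. By the previous step,
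\begin{equation}\label{eq:trunc}
\|h_R(X)-\E h_R(X)\|_p\le B.
\end{equation}
Choose $r$ such that the event $\{|h(X)|\le r\}$ has probability at least $1/2$. On this event $|h_R(X)-\E h_R(X)|\ge|\E h_R(X)|-r$, so \eqref{eq:trunc} gives $|\E h_R(X)|\le r+2B$ and then $\|h_R(X)\|_p\le r+3B$. By Fatou's lemma $h(X)\in L^p$. Dominated convergence now shows that $h_R(X)\to h(X)$ in $L^p$, and \eqref{eq:M} follows from \eqref{eq:trunc}. \qed

\begin{thebibliography}{99}

\bibitem{AW} R.~Adamczak and P.~Wolff. Concentration inequalities for non-Lipschitz functions with bounded derivatives of higher order. \emph{Probab. Theory Related Fields}, 162:531--586, 2015. Statement numbers refer to the arXiv version of April 2013.

\bibitem{AdenAli} I.~Aden-Ali. On the injective norm of sums of random tensors and the moments of Gaussian chaoses. arXiv:2503.10580, 2025.

\bibitem{AS} S.~Aida and D.~Stroock. Moment estimates derived from Poincar\'e and logarithmic Sobolev inequalities. \emph{Math. Res. Lett.}, 1:75--86, 1994.

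\bibitem{HW} D.~L. Hanson and F.~T. Wright. A bound on tail probabilities for quadratic forms in independent random variables. \emph{Ann. Math. Statist.}, 42:1079--1083, 1971.

\bibitem{Latala} R.~Lata{\l}a. Estimates of moments and tails of Gaussian chaoses. \emph{Ann. Probab.}, 34(6):2315--2331, 2006.

\bibitem{Ledoux} M.~Ledoux. \emph{The concentration of measure phenomenon}. American Mathematical Society, Providence, RI, 2001.

\bibitem{Lehec} J.~Lehec. Moments of the Gaussian chaos. In \emph{S\'eminaire de Probabilit\'es XLIII}, Lecture Notes in Math. 2006, pages 327--340. Springer, 2011.

\bibitem{Major} P.~Major. Estimation of Wiener--It\^o integrals and polynomials of independent Gaussian random variables. arXiv:0803.1453, 2008.

\bibitem{Meller} R.~Meller. Moment estimates for chaoses with regular moment growth. arXiv:2610.05829, 2026.

\bibitem{NP} I.~Nourdin and G.~Peccati. Cumulants on the Wiener space. \emph{J. Funct. Anal.}, 258:3775--3791, 2010.

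\bibitem{Pisier} G.~Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and analysis (Varenna, 1985)}, Lecture Notes in Math. 1206, pages 167--241. Springer, 1986.

\bibitem{Wang} C.~Wang. Tight bounds on the randomized communication complexity of Vector-in-Subspace. arXiv:2610.30052, 2026.

\bibitem{Zhao1} G.~Zhao. Algebraic transfer of Gaussian chaoses: moment geometry and spectral ideals. arXiv:2607.16724v3, 2026.

\bibitem{Zhao2} G.~Zhao. Fixed splits for Banach-valued chaoses. arXiv:2612.04243, 2026.

\end{thebibliography}

\end{document}
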